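\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[The fast intersection transform by one recursion]
      {The fast intersection transform\\by one recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Husfeldt, Kaski, and Koivisto proved that the intersection
transform between two families of subsets of an $n$-element set has an
arithmetic circuit that can be built in time proportional to the sizes of
their down-closures, up to a factor polynomial in $n$. We prove this theorem
by a single recursion: deleting one element of the ground set splits an
instance into two, and their down-closures add up in size to the original
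one. The proof needs no zeta transforms, inclusion--exclusion formula, or
linear system, and the algorithm never lists a down-closure. We also include
the application to counting paths.
\end{abstract}

\maketitle

\section{Introduction}

Many fast linear transformations, Yates' algorithm~\cite{Yates} among them,
are explained by one step that replaces an instance with two smaller ones.
This paper gives such an explanation for the fast intersection transform of
Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK08}.

Fix a ring $R$ and a ground set $U$ of size $n$. For a family
$\cF\subseteq 2^U$ and a function $f:\cF\to R$, the {\em intersection
transform} $f\iota$ is given by
\begin{equation}
\label{eq:def}
f\iota_j(Y)=\sum_{\substack{X\in\cF\\|X\cap Y|=j}}f(X),
\qquad Y\subseteq U,\quad j=0,1,\ldots,n.
\end{equation}
The {\em down-closure} $\dn\cF$ is the family of all subsets of members of
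$\cF$. We write $O^*(\cdot)$ for a bound that holds up to a factor polynomial
in $n$. Our subject is the main theorem of~\cite{BHKK08}.

\begin{Thm}
\label{thm:main}
From any two families $\cF,\cG\subseteq 2^U$ one can construct, in time
$O^*\bigl(|\dn\cF|+|\dn\cG|\bigr)$, an $R$-arithmetic circuit whose inputs are
the values of a function $f:\cF\to R$ and whose outputs are the values
$f\iota_j(Y)$ for all $Y\in\cG$ and $j=0,1,\ldots,n$.
\end{Thm}

The idea of our proof is as follows. Delete an element $u$ from every set.
This leaves $|X\cap Y|$ unchanged unless both $X$ and $Y$ contain $u$. So one
recursive call ignores $u$, and a second call, on the sets that contain $u$,
corrects the answer. The first call is paid for by the members of the
down-closure that avoid $u$, and the second by those that contain $u$.
Section~\ref{sect:transform} gives the complete argument and uses no outside
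result.

The transform was introduced for the following application, also
from~\cite{BHKK08}. Let $H(p)=-p\ln p-(1-p)\ln(1-p)$, with $H(0)=0$.

\begin{Thm}
\label{thm:paths}
In an $n$-vertex digraph with bounded integer edge weights, the paths of a
given length $0\leq\ell\leq n-1$ from a given vertex $s$ to a given vertex $t$
can be counted by weight in time $O^*\bigl(\exp(n\,H(\ell/(2n)))\bigr)$.
\end{Thm}

For completeness, Section~\ref{sect:paths} derives Theorem~\ref{thm:paths}
from Theorem~\ref{thm:main} by the method of~\cite{BHKK08}.

\subsection{Further remarks and earlier work}

The proof of Theorem~\ref{thm:main} in~\cite{BHKK08} has three stages. The
first sums $f$ over supersets, the second sums the result over subsets of each
size, and the third inverts a matrix of binomial coefficients. The first two
stages are trimmed zeta transforms, whose construction and analysis are
imported from~\cite{Trimmed}. Later work on counting
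subgraphs~\cite{Thin} uses the theorem as a subroutine.

In~\cite{Halves} the same four authors give a shorter argument, by
inclusion--exclusion, for the special task of computing one sum over all
disjoint pairs. Its natural extension to Theorem~\ref{thm:main} uses an
indeterminate $z$ and the identity
\[
z^{|X\cap Y|}=\sum_{Z\subseteq X\cap Y}(z-1)^{|Z|}.
\]
This is the simplest route we know from the earlier methods. It removes the
matrix inversion, but one must still list the down-closures, construct the
two trimmed transforms, prove an invariant for their intermediate sums, and
extract coefficients. In our proof, Lemma~\ref{lem:delete} takes the place of
all these steps. Each recursive call computes an intersection transform and
nothing else, so the theorem serves as its own induction hypothesis.

The work closest to ours in technique concerns polynomial evaluation. Van der
Hoeven and Schost~\cite{HS} evaluate polynomials with down-closed support on
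down-closed subsets of a grid, passing through a Newton basis. The
intersection transform has this form: evaluate $\sum_X f(X)\prod_{u\in X}x_u$
with $x_u=z$ on $Y$ and $x_u=1$ elsewhere. Fischer, Kallmayer, and
Wennmann~\cite{FKW} simplify their algorithm to a recursion on the variables,
based on the LU factorisation of a Vandermonde matrix. Our
recurrence~\eqref{eq:rec} is a step of the same kind, namely
\[
\begin{pmatrix}1&1\\1&z\end{pmatrix}
=\begin{pmatrix}1&0\\1&z-1\end{pmatrix}
 \begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
read one power of $z$ at a time. The algorithm of~\cite{FKW} is for bounded
total degree, which here would mean all sets up to a given size, and its
authors remark that a recursion for general down-closed sets seems hard to
obtain. We handle arbitrary families by pairing the step with the
count~\eqref{eq:size}. That count is the standard decomposition of a
simplicial complex into a deletion and a link, familiar also from the
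inductive proof of the Sauer--Shelah lemma. Our contribution is the proof
obtained from this pairing; the time bound is that of~\cite{BHKK08}.

The recursion also saves space. Run directly, it stores only
$O^*\bigl(|\cF|+|\cG|\bigr)$ ring elements, whereas the algorithms
of~\cite{BHKK08,Halves} tabulate values on the down-closures. A related saving
for the untrimmed zeta transform appears in~\cite{Space}.

\section{The fast intersection transform}
\label{sect:transform}

\subsection{Preliminaries}

A function on a family is taken to be $0$ outside that family. We read
\eqref{eq:def} for every integer $j$, so that $f\iota_j=0$ when $j$ is negative
or exceeds the size of the ground set. We abbreviate $X\cup\{u\}$ to $X+u$ and
$X\setminus\{u\}$ to $X-u$.

Our circuits use binary additions, binary subtractions, and the constant $0$.
Families are stored as sorted lists of bit vectors. Since a family has at most
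$2^n$ members, sorting and searching cost time polynomial in $n$ per member.

\subsection{Deleting one element}

Let $f:\cF\to R$ and $u\in U$. On the ground set $U-u$, define two families,
each with a function on it:
\begin{equation}
\label{eq:split}
\begin{aligned}
\cA&=\{X-u: X\in\cF\},      &\qquad a(Z)&=f(Z)+f(Z+u),\\
\cB&=\{X-u: u\in X\in\cF\}, &\qquad b(Z)&=f(Z+u).
\end{aligned}
\end{equation}

\begin{Lem}
\label{lem:delete}
We have
\begin{equation}
\label{eq:size}
|\dn\cF|=|\dn\cA|+|\dn\cB|.
\end{equation}
Moreover, for every $Y\subseteq U$ and every $j$, with $Y'=Y-u$,
\begin{equation}
\label{eq:rec}
f\iota_j(Y)=
\begin{cases}
a\iota_j(Y') & \text{if $u\notin Y$;}\\
a\iota_j(Y')-b\iota_j(Y')+b\iota_{j-1}(Y') & \text{if $u\in Y$.}
\end{cases}
\end{equation}
\end{Lem}

\begin{proof}
The members of $\dn\cF$ that avoid $u$ are exactly the members of $\dn\cA$.
Those that contain $u$ are exactly the sets $Z+u$ with $Z\in\dn\cB$. This
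proves~\eqref{eq:size}.

By~\eqref{eq:split}, $a\iota_j(Y')$ is the sum of $f(X)$ over the $X\in\cF$
with $|X\cap Y'|=j$, and $b\iota_j(Y')$ is the part of this sum with $u\in X$.
If $u\notin Y$, then $Y'=Y$ and we are done. If $u\in Y$, then
$a\iota_j(Y')-b\iota_j(Y')$ collects the terms of $f\iota_j(Y)$ with
$u\notin X$, and $b\iota_{j-1}(Y')$ collects those with $u\in X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $\cF=\cG$. Indeed, replace both families by their union,
set the new inputs to $0$, and ignore the new outputs. The down-closure of the
union has at most $|\dn\cF|+|\dn\cG|$ members.

The construction is a recursive procedure. It receives $U$, $\cF$, and gates
holding the values of $f$. It returns gates holding $f\iota_j(Y)$ for all
$Y\in\cF$ and $0\leq j\leq|U|$. If $\cF$ is empty, there is nothing to return.
If $U$ is empty and $\cF=\{\emptyset\}$, it returns
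$f\iota_0(\emptyset)=f(\emptyset)$. Otherwise it picks $u\in U$ and takes
three steps.

\smallskip
{\em $1$.~Split.} Form $\cA$, $\cB$, and gates for $a$ and $b$
by~\eqref{eq:split}.

{\em $2$.~Recurse.} Call the procedure on $(U-u,\cA,a)$ and on $(U-u,\cB,b)$.

{\em $3$.~Merge.} For each $Y\in\cF$ and $0\leq j\leq|U|$, obtain
$f\iota_j(Y)$ by~\eqref{eq:rec}.
\smallskip

Step~3 has the values it needs, because $Y\in\cF$ implies $Y-u\in\cA$, and
$u\in Y\in\cF$ implies $Y-u\in\cB$. The circuit is therefore correct by
induction on $|U|$.

For the running time, let $N$ be the size of the down-closure in the initial
call. By~\eqref{eq:size}, the down-closures of the families at any one depth
of the recursion have total size at most $N$. Hence so do the families
themselves, and there are at most $n+1$ depths. For each member of its family,
a call creates $O(n)$ gates and spends time polynomial in $n$; a call on an
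empty family is charged to its parent. Thus the circuit has $O(n^2N)$ gates
and is built in time $O^*(N)$. \qed

\medskip
To obtain the space bound stated in the introduction, perform the ring
operations instead of recording them as gates. At most $n+1$ calls are active
at a time, and $|\cA|,|\cB|\leq|\cF|$ in each of them. So
$O\bigl(n^2(|\cF|+|\cG|)\bigr)$ stored ring elements suffice.

\section{Counting paths}
\label{sect:paths}

\subsection{Preliminaries}

Let the digraph have vertex set $V$, edge weights $w(e)$, and $m$ edges. As
in~\cite{BHKK08}, loops and parallel edges are allowed, and $m$ is bounded by
a polynomial in $n$. A path repeats no vertex, and its length is its number of
edges.

We work over $R=\mathbb Z[z,z^{-1}]$. For $x,y\in V$ and $S\subseteq V$, let
$P_{x,y}(S)$ be the sum of $z^{w(W)}$ over the paths $W$ from $x$ to $y$ with
vertex set $S$, where $w(W)$ is the total weight of $W$. Then $P_{x,y}(S)=0$
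unless $x,y\in S$, and $P_{x,x}(\{x\})=1$. For $x,y\in S$ with $|S|\geq2$,
removing the last edge of a path gives
\begin{equation}
\label{eq:dp}
P_{x,y}(S)=\sum_{v\in V}\ \sum_{\text{$e$ from $v$ to $y$}}
           P_{x,v}(S-y)\,z^{w(e)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:paths}}

Put $k=\lfloor\ell/2\rfloor$, and let $\cK$ be the down-closed family of all
subsets of $V$ with at most $k+2$ elements. Tabulate every $P_{x,y}$ on $\cK$
by~\eqref{eq:dp}. For $v\in V$, let $f_v$ be the restriction of $P_{v,t}$ to
the sets of size $\ell-k+1$; these sets lie in $\cK$.

Cutting after the $k$th edge puts the paths of length $\ell$ from $s$ to $t$
in bijection with the pairs consisting of a path of length $k$ from $s$ to
some $v$ and a path of length $\ell-k$ from $v$ to $t$ that share only $v$.
Both parts contain $v$, so the last condition says that their vertex sets meet
in exactly one element. The required counts are therefore the coefficients of
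\[
\sum_{v\in V}\ \sum_{\substack{Y\subseteq V\\|Y|=k+1}}
   P_{s,v}(Y)\cdot(f_v\iota_1)(Y).
\]
Applying Theorem~\ref{thm:main} once for each $v$, we evaluate this sum with
$O^*(|\cK|)$ ring operations, and the circuits are built within the same time
bound.

Each ring operation takes time polynomial in $n$. Indeed, the tabulated
polynomials have exponents of absolute value $O(n)$ and coefficients at most
$2^m$. The circuit of Section~\ref{sect:transform} has depth at most $3n$, so
it enlarges coefficients by a factor of at most $2^{3n}$. The final products
and sums also keep the bit lengths polynomial.

It remains to bound $|\cK|$. Let $M=\sum_{i\leq k}\binom ni$ and
$p=\ell/(2n)<1/2$. Every member of $\cK$ arises by adding at most two elements
to a set of size at most $k$, so $|\cK|\leq(n+1)^2M$. If $p=0$, then $M=1$.
Otherwise $k\leq pn$ and $p^i(1-p)^{n-i}$ decreases with $i$, whence
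\[
1\geq\sum_{i\leq k}\binom ni p^i(1-p)^{n-i}
 \geq M\,p^{pn}(1-p)^{n-pn}=M\exp\bigl(-nH(p)\bigr).
\]
In both cases $|\cK|=O^*\bigl(\exp(nH(p))\bigr)$. \qed

\end{document}
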